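\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\title{Non-oscillation of complete hyperelliptic integrals\\ of arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P(x)$ be a real polynomial of degree $n\geq3$ whose critical points are all real, the largest one being a nondegenerate minimum. Let $\delta(h)\subset\{y^2+P(x)=h\}$ be the ovals around this minimum. We prove that for every $d$ the integrals
$$I(h)=\int_{\delta(h)}\frac{G(x)\,dx}{y},\qquad \deg G\leq d,$$
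form a Chebyshev space of dimension $d+1-[(d+1)/n]$ in the complex plane cut along a half-line (Theorem \ref{main}). In particular, the integrals of the first kind are Chebyshev in every genus, which Gavrilov and Iliev proved in genus two. For $g\geq5$, their notion of an exceptional family does not suffice without a hypothesis on the critical points. We also prove the first of their two conjectures in genus two, for the ovals around a center, and disprove the second.
\end{abstract}

\section{Introduction}

Consider a real polynomial $P$ of degree $n$, the Hamiltonian $H=y^2+P(x)$, and a maximal continuous family of ovals $\delta(h)\subset\{H=h\}$, $h\in\Sigma$. If $\omega$ is a polynomial one-form, the simple zeros of $\int_{\delta(h)}\omega$ produce limit cycles of the system $dH+\varepsilon\omega=0$. Counting these zeros is the hyperelliptic case of the weakened 16th Hilbert problem. The derivative of such an integral has the form
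\begin{equation}\label{I}
I(h)=\int_{\delta(h)}\frac{G(x)\,dx}{y},\qquad G\in\R[x].
\end{equation}
We write $I_k$ for the integral with $G=x^k$, and $\A_d$ for the real vector space of the integrals (\ref{I}) with $\deg G\leq d$. A space $V$ is \emph{Chebyshev} in a set if its nonzero elements have at most $\dim V-1$ zeros there. Zeros are always counted with multiplicity.

The general upper bounds \cite{NY,BNY} are very large, and the exact ones concern low degrees. Petrov \cite{Pe} proved that all the spaces $\A_d$ are Chebyshev when $n=3$. For results of this type with $n=4$, see \cite{GI16} and the references there. Arnold \cite[Problem 7]{Ar} asked about the space $\A_{g-1}$ of integrals of the first kind, where $g=[\frac12(n-1)]$ is the genus. Gavrilov and Iliev \cite{GI} found that it is not Chebyshev in general. They called a family with $\Sigma=(h_c,h_s)$, running from a center to a saddle loop, \emph{exceptional} if all its Abelian integrals continue analytically to a sector $-\varepsilon<\arg(h-h_s)<2\pi+\varepsilon$. Their main theorem says that for $n=5$ and an exceptional family, $\A_1$ is Chebyshev in $\C\setminus[h_s,\infty)$. They left higher genus as a problem, and stated two conjectures about the other families with $n=5$. The later work known to us gives criteria to be verified for each given Hamiltonian \cite{GMV,LX}, or treats particular Hamiltonians \cite{WWX,Ya}.

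For a quintic with real critical points and positive leading coefficient, the exceptional family is the one around the largest critical point. Our main result, Theorem \ref{main}, concerns this family for every degree $n$. It states that if the critical points of $P$ are real, then \emph{all} the spaces $\A_d$ are Chebyshev in $\C\setminus[h_s,\infty)$. Thus Arnold's question has a positive answer for these ovals in every genus, and Petrov's theorem extends to every degree. For $n=5$, the theorem of \cite{GI} also covers some polynomials with nonreal critical points, which Theorem \ref{main} does not. This part of their result fails in high genus: for each $g\geq5$ there is an exceptional family for which $\A_{g-1}$ is not Chebyshev (Proposition \ref{nonreal}).

The proof considers the determinants of the periods over the first $k$ vanishing cycles. They branch along half-lines which point alternately to the right and to the left, and the jump of each is governed by its two neighbors. This is the structure of a Nikishin system \cite{Ni}, and similar relations between minors occur in \cite{DDT}. Passing from a ratio of integrals to its imaginary part on a cut is Petrov's method, used with period determinants in \cite{NY,GI}. The main point here is that none of the determinants vanishes (Proposition \ref{nozero}). We prove this by deforming first the exponent of $y$ and then $P$.

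We also decide the two conjectures of \cite{GI}. Conjecture 1 holds for the ovals around a center (Theorem \ref{inner}). Conjecture 2 is false, and we begin with this.

\section{Four zeros in genus two}

Let $n=5$. According to Conjecture 2 of \cite{GI}, a nonzero element of $\A_1$ has at most two zeros on the ovals surrounding an eight loop, at most three on the period annulus of a quintic with nonreal critical points, and at most three on all period annuli together. Each of these bounds fails.

\begin{proposition}\label{four}
There are a real number $\xi$ and two quintics with the following properties. For the first one, $I_1-\xi I_0$ has at least four zeros on a single period annulus. The second one has real critical points, and $I_1-\xi I_0$ has at least three zeros on the ovals surrounding the eight loop and one more on the ovals inside it.
\end{proposition}
{\bf Proof.}
Start with the quartic $p=x^4-6x^2+8x$, for which $p'=4(x+2)(x-1)^2$. For $h>-24$, $h\neq3$, the curve $y^2+p=h$ has one oval. The ratio $F=I_1/I_0$ is the mean value of $x$ over a period. It tends to $-2$ at the center $h=-24$, and to $1$ at the cuspidal loop $h=3$.

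Let $f(a,b)$ be the same ratio for the oval $y^2+x^4+ax^2+bx=1$. It is analytic near the origin and odd in $b$. Also $f_b(0,0)<0$, because at $a=b=0$
$$\frac{\partial}{\partial b}\oint\frac{x\,dx}{y}
=-\frac{d}{dh}\Big|_{h=1}\oint_{y^2+x^4=h}\frac{x^2dx}{y}
=-\frac14\oint\frac{x^2dx}{y}.$$
Hence $F(h)=h^{1/4}f(-6h^{-1/2},8h^{-3/4})\sim-Ch^{-1/2}$ as $h\to+\infty$, with $C>0$. So we can choose $\xi\in(-1,0)$ and $-24<t_1<3<t_2<t_3<t_4$ such that
$$F(t_1)<\xi,\qquad F(t_2)>\xi,\qquad F(t_3)<\xi,\qquad F(t_4)>\xi.$$
These inequalities persist for the quintic defined by
$$P'=4(x+2)\big((x-1)^2+\eta\big)(1+\varepsilon x),\qquad P(0)=0,$$
when $\varepsilon>0$ and $|\eta|$ are small. The family containing the oval of level $t_4$ ends at a loop through the saddle $x=-1/\varepsilon$, where $F$ tends to $-1/\varepsilon<\xi$.

If $\eta>0$, the four ovals belong to one period annulus, and $F-\xi$ changes sign four times on it. If $\eta<0$, the ovals of levels $t_2,t_3,t_4$ surround an eight loop, which gives three zeros. On the annulus around $x=-2$ the ratio then runs from $-2$ to $1-\sqrt{-\eta}$, which gives a fourth. $\Box$

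\section{The roots and the vanishing cycles}\label{roots}

In this section and the next, $P$ is monic of degree $n\geq3$, with simple real critical points $c_1>\dots>c_{n-1}$. Put $h_j=P(c_j)$, $\sigma_j=(-1)^{j-1}$ and
$$E_j=(-\infty,h_j]\ \ (j\mbox{ odd}),\qquad E_j=[h_j,\infty)\ \ (j\mbox{ even}),\qquad E_0=E_n=\emptyset.$$
Minima and maxima alternate, so $E_j\cap E_{j+1}=\emptyset$. Critical values with nonadjacent indices may coincide. We denote the upper half-plane by $\HH$ and its closure by $\overline\HH$. Values of functions on a cut are always taken from above.

An arc $L_j$ of $P^{-1}(\R)$ enters $\HH$ at $c_j$. As there are no critical points in $\HH$, these arcs are disjoint, go to infinity, and $P$ maps $L_j$ bijectively onto $E_j$. The set $P^{-1}(\R)\cap\HH$ has only $n-1$ ends at infinity, so $L_j$ has asymptotic direction $j\pi/n$. The arcs divide $\HH$ into domains $V_1,\dots,V_n$, numbered from the right, and $P$ maps $V_j$ conformally onto $\sigma_j\HH$.

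For $h\in\HH$, let $e_j(h)$ be the root of $P=h$ which lies in $V_j$ if $j$ is odd, and in the mirror image of $V_j$ if $j$ is even. It extends continuously to $\overline\HH$. Its only singularities there are square-root branch points at $h_{j-1}$ and $h_j$, and $e_j(h_j)=e_{j+1}(h_j)=c_j$. It is real on $\R\setminus(E_{j-1}\cup E_j)$, while
\begin{equation}\label{conj}
e_{j+1}=\overline{e_j}\quad\mbox{on }E_j.
\end{equation}
At infinity $e_j\sim\omega_jh^{1/n}$, where $\omega_j=e^{\pi i(j-1)/n}$ for odd $j$ and $\omega_j=e^{-\pi ij/n}$ for even $j$.

We shall need an auxiliary exponent $\nu\in[0,\frac12]$. Given $G\in\R[x]$ with primitive $Q$, put $\Phi_j=Q(e_j)-Q(e_{j+1})$ and define
\begin{equation}\label{a}
a_j(G;h)=\kappa_j(h-h_j)^{1/2}\int_0^1(1-s)^{-\nu}\,\Phi_j'\big(h_j+s(h-h_j)\big)\,ds,\qquad h\in\overline\HH.
\end{equation}
Here $\kappa_j=1$ for odd $j$, $\kappa_j=i$ for even $j$, and $\arg(h-h_j)\in[0,\pi]$. We regard $a_j$ as a linear form in $G$. For real $h$, set $B_j=\int_{h_j}^h|h-t|^{-\nu}d\Phi_j(t)$. Then
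\begin{equation}\label{aB}
a_j=|h-h_j|^{\nu-1/2}B_j\ \mbox{ off }E_j,\qquad
a_j=-i\sigma_j|h-h_j|^{\nu-1/2}B_j\ \mbox{ on }E_j.
\end{equation}
If $e_j(h)$ and $e_{j+1}(h)$ are real, a change of variable gives
\begin{equation}\label{realint}
B_j=\int_{e_{j+1}(h)}^{e_j(h)}\frac{G(x)\,dx}{|h-P(x)|^{\nu}}.
\end{equation}
Thus for $\nu=\frac12$ and odd $j$, the function $2a_j$ continues the integral (\ref{I}) over the ovals around $c_j$.

\begin{lemma}\label{rows}
{\rm(i)} The form $a_j$ is holomorphic in $\HH$, and is continuous in $(h,P,\nu)$ for $h\in\overline\HH\setminus\{h_{j\pm1}\}$. At $h_{j\pm1}$ it is also continuous in these variables if $\nu<\frac12$, and it grows at most logarithmically if $\nu=\frac12$. The value $a_j(G;h_j)$ is a positive multiple of $G(c_j)$.

{\rm(ii)} For real $h\neq h_{j\pm1}$,
\begin{equation}\label{ima}
\im a_j=\frac{\sigma_j}{2}\sum_{l=j\pm1,\ h\in E_l}\left|\frac{h-h_l}{h-h_j}\right|^{1/2-\nu}a_l.
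\end{equation}
In particular $a_j$ extends by reflection to $\C\setminus(E_{j-1}\cup E_{j+1})$, and is real on $E_j$.

{\rm(iii)} As $h\to\infty$ in $\overline\HH$, locally uniformly in $(P,\nu)$,
$$a_j(x^{m-1};h)=\kappa_jb_m\big(\omega_j^m-\omega_{j+1}^m+o(1)\big)h^{m/n-1/2},\qquad
b_m=\tfrac1n\mathrm B\big(\tfrac mn,1-\nu\big)>0.$$
\end{lemma}
{\bf Proof.}
Near $h_j$, the function $\Phi_j$ is odd and analytic in $(t-h_j)^{1/2}$. Hence $\phi_j(t)=\kappa_j(t-h_j)^{1/2}\Phi_j'(t)$ is holomorphic at $h_j$, and $\phi_j(h_j)$ is a positive multiple of $G(c_j)$. Its only singularities in $\overline\HH$ are of order $|t-h_{j\pm1}|^{-1/2}$. Now
$$a_j=\int_0^1(1-s)^{-\nu}s^{-1/2}\phi_j\big(h_j+s(h-h_j)\big)\,ds.$$
The integrands are locally uniformly integrable, except when $\nu=\frac12$ and a singularity of $\phi_j$ approaches $s=1$. In that case the integral is $O(\log|h-h_{j\pm1}|)$. This proves (i).

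On $E_j$ the function $\Phi_j$ is purely imaginary, so $a_j$ is real. On $\R\setminus E_j$, (\ref{conj}) gives
$$2i\im\Phi_j=-\Phi_{j-1}\mathbf 1_{E_{j-1}}-\Phi_{j+1}\mathbf 1_{E_{j+1}}.$$
Therefore $2i\im B_j=-\sum B_l$, the sum being as in (\ref{ima}), and (ii) follows from (\ref{aB}).

For (iii), substitute $\Phi_j'(t)=\frac1n(\omega_j^m-\omega_{j+1}^m+o(1))t^{m/n-1}$ into (\ref{a}). A bounded range of $t$ contributes only $O(1/|h|)$ to the integral. $\Box$

\section{The period determinants in a complex domain}

For $0\leq k\leq n-1$ put $\D_k=\C\setminus E_{k+1}$ and $D_k=a_1\wedge\dots\wedge a_k$, that is,
$$D_k(G_1,\dots,G_k)=\det\big(a_j(G_m;h)\big)_{j,m=1}^k,\qquad D_0=1.$$
Note that the cut $E_{k+1}$ of $\D_k$ lies inside both $\D_{k-1}$ and $\D_{k+1}$. On it we use the function
$$\beta_k=\frac{\sigma_k}{2}\left|\frac{h-h_{k+1}}{h-h_k}\right|^{1/2-\nu}.$$

\begin{lemma}\label{dets}
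{\rm(i)} $D_k$ extends holomorphically to $\D_k$ and is real on $\R\cap\D_k$. It is continuous in $(h,P,\nu)$ for $h\in\overline\HH\setminus\{h_{k+1}\}$.

{\rm(ii)} Let $1\leq k\leq n-2$, let $\mathbf G=(G_1,\dots,G_{k-1})$, and let $U,V\in\R[x]$. On $E_{k+1}\setminus\{h_{k+1}\}$,
\begin{equation}\label{key}
\im\Big[D_k(\mathbf G,V)\,\overline{D_k(\mathbf G,U)}\Big]=\beta_k\,D_{k-1}(\mathbf G)\,D_{k+1}(\mathbf G,U,V).
\end{equation}

{\rm(iii)} Let $1\leq k\leq n-2$ and $\nu=\frac12$. Near $h_{k+1}$,
\begin{equation}\label{log}
D_k=-\frac1{2\pi}\log\big(\sigma_{k+1}(h-h_{k+1})\big)\,D_{k-1}\wedge a_{k+1}+\Psi,
\end{equation}
where $D_{k-1}\wedge a_{k+1}$ and $\Psi$ are holomorphic and depend continuously on $P$.
\end{lemma}
{\bf Proof.}
Let $h$ be real and not a critical value, and put $r_j=\re a_j$. By (\ref{ima}), $\im a_j$ is a combination of neighboring rows $a_l$, and these rows are real. Row operations therefore remove all imaginary parts from $D_k$, except for the multiple of $a_{k+1}$ in the last row:
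\begin{equation}\label{reduced}
D_k=r_1\wedge\dots\wedge r_{k-1}\wedge\big(r_k+i\beta_k\mathbf 1_{E_{k+1}}r_{k+1}\big).
\end{equation}
So $D_k$ is real off $E_{k+1}$ and extends by reflection. The critical values in $\D_k$ are removable singularities, since the growth there is at most a power of the logarithm.

On $E_{k+1}$ we have $D_{k\pm1}=r_1\wedge\dots\wedge r_{k\pm1}$ and $\im D_k=\beta_kD_{k-1}\wedge a_{k+1}$. The last expression is analytic on $E_{k+1}\setminus\{h_{k+1}\}$. Near any point of this set, the difference $D_k-i\beta_kD_{k-1}\wedge a_{k+1}$ is real on the real axis, so it is holomorphic by the same argument. The argument also applies to the function $\Psi$ defined by (\ref{log}). In each case, continuity in the parameters follows from Cauchy's formula on a small circle which avoids the critical values. This proves (i) and (iii).

Put $X=D_{k-1}\wedge r_k$ and $Y=D_{k-1}\wedge r_{k+1}$. By (\ref{reduced}), the left side of (\ref{key}) is
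$$\beta_k\big[X(\mathbf G,U)Y(\mathbf G,V)-X(\mathbf G,V)Y(\mathbf G,U)\big].$$
Sylvester's determinant identity turns this into the right side. At critical values, (\ref{key}) holds by continuity. $\Box$

\medskip
Call a pair $(k,w)$ \emph{admissible} if $0\leq k\leq n-1$ and $w=\prod_{j\in J}(x-c_j)$ for some set $J\subset\{k+2,\dots,n-1\}$, possibly empty. Put
$$\Delta_k^w=D_k(w,xw,\dots,x^{k-1}w),\qquad \Delta_k=\Delta_k^1.$$
Only the $\Delta_k$ enter the main theorem. The weights $w$ are needed to control the ends of the cuts.

\begin{lemma}\label{infinity}
Let $(k,w)$ be admissible and $l=\deg w$. As $h\to\infty$, locally uniformly in $(P,\nu)$,
$$\Delta_k^w=C_{k,l}\,(\sigma_{k+1}h)^{\gamma}\,(1+o(1)),\qquad \gamma=\sum_{m=l+1}^{l+k}\Big(\frac mn-\frac12\Big),$$
where $C_{k,l}\neq0$ and $C_{k,l}/C_{k,0}>0$. In particular, $\Delta_{n-1}$ is a nonzero constant.
\end{lemma}
{\bf Proof.}
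The numbers $\omega_jh^{1/n}$, $1\leq j\leq k+1$, are in some order the numbers $e^{\pi ir/n}(\sigma_{k+1}h)^{1/n}$ with $r=-k,-k+2,\dots,k$. Let $M=\{0,l+1,\dots,l+k\}$. By Lemma \ref{rows}(iii), $C_{k,l}$ is the product of $b_{l+1}\cdots b_{l+k}$, a nonzero factor depending only on $k$, and the Vandermonde determinant
$$\det\big(e^{\pi irm/n}\big)_{r,\ m\in M}=\prod_{m<m'}2i\sin\frac{\pi(m'-m)}{n}.$$
All the sines are positive, because $k+l\leq n-1$. For $k=n-1$ the function is entire and $\gamma=0$. $\Box$

\medskip
We count zeros with the following standard lemma (cf.\ \cite{Ni}).

\begin{lemma}\label{count}
Let $E\subset\R$ be a closed half-line, and let $f$ be holomorphic in $\C\setminus E$ and real on $\R\setminus E$. Suppose that $f$ is continuous on $\overline\HH$ except at finitely many points, near which it is bounded, and that $f=O(|h|^\alpha)$ at infinity with $\alpha\geq0$. If $\im f\not\equiv0$ on $E$ and $\im f$ changes sign at most $s$ times there, then $f$ has at most $s+1+[\alpha]$ zeros in $\C\setminus E$.
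\end{lemma}
{\bf Proof.}
Otherwise there is a real polynomial $Z$ of degree at least $s+2+[\alpha]$, without roots on $E$, such that $f/Z$ is holomorphic in $\C\setminus E$. Take a real polynomial $S\not\equiv0$ of degree at most $s$ with $S\im f\geq0$ on $E$. Since $fS/Z=o(1/|h|)$, Cauchy's theorem gives $\int_E(S/Z)\im f\,dh=0$. But the integrand has constant sign and is not identically zero. $\Box$

\begin{proposition}\label{nozero}
Let $\nu=\frac12$ and let $(k,w)$ be admissible. Then $\Delta_k^w$ has no zeros in $\D_k$. If $1\leq k\leq n-2$, it has no zeros on $E_{k+1}\setminus\{h_{k+1}\}$ either, and the coefficient of the logarithm in its expansion $(\ref{log})$ is nonzero at $h_{k+1}$.
\end{proposition}
{\bf Proof.}
The cases $k=0$ and $k=n-1$ are clear for every $\nu$. For $1\leq k\leq n-2$ we record two special cases of (\ref{key}). First,
\begin{equation}\label{cut1}
\im\Big[D_k(1,\dots,x^{k-2},x^k)\,\overline{\Delta_k}\Big]=\beta_k\Delta_{k-1}\Delta_{k+1}.
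\end{equation}
Next, if $w\neq1$, write $w=(x-c)v$, where $c$ is the largest root of $w$. Taking $\mathbf G=(w,\dots,x^{k-2}w)$, $U=v$ and $V=x^{k-1}w$, we get
\begin{equation}\label{cut2}
\im\Big[\Delta_k^w\,\overline{\Delta_k^v}\Big]=\beta_k\Delta_{k-1}^w\Delta_{k+1}^v.
\end{equation}
Further, $a_{k+1}$ at $h=h_{k+1}$ is a multiple of evaluation at $c_{k+1}$. So for $\nu=\frac12$ the coefficient of the logarithm in $\Delta_k^w$ takes at $h_{k+1}$ a value which is a nonzero multiple of
\begin{equation}\label{coef}
w(c_{k+1})\,\Delta_{k-1}^{(x-c_{k+1})w}(h_{k+1}),\qquad\mbox{where }w(c_{k+1})\neq0.
\end{equation}
All the pairs occurring in (\ref{cut1})--(\ref{coef}) are admissible. The determinants of order $k\pm1$ are evaluated at points of their own domains $\D_{k\pm1}$. Hence, \emph{if the first assertion holds for all admissible pairs of a given $P$, so do the other two}. We prove the first assertion in three steps.

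\medskip
\noindent\emph{Step 1. The Chebyshev polynomial, $w=1$.}
Let $P_0(x)=2T_n(x/2)$, whose critical values are $\pm2$. For $-2<h<2$ all the roots $e_j$ are real, and by (\ref{realint}) the form $a_j$ is integration against a positive measure $\mu_j$ on $[e_{j+1},e_j]$. Therefore
\begin{equation}\label{sign}
\Delta_k^w=\int\prod_{i<j}(x_j-x_i)\prod_{j=1}^kw(x_j)\,d\mu_j(x_j)
\end{equation}
is nonzero and has the sign $(-1)^{k(k-1)/2}$. If $\nu<\frac12$ and $w=1$, this remains true at $h=\pm2$. Indeed, every second measure then becomes a point mass and the others have no atoms, so $x_1>\dots>x_k$ almost everywhere.

Let $\mathcal N$ be the set of $\nu\in[0,\frac12]$ for which no $\Delta_k$ vanishes in $\D_k$. It is closed, by Hurwitz's theorem. It contains $0$, because for $\nu=0$
$$\Delta_k=\mathrm{const}\cdot\prod_{i<j\leq k+1}(e_i-e_j)\ \prod_{j\leq k}(h-h_j)^{-1/2}$$
with a nonzero constant. The roots collide only in the pairs $e_j,e_{j+1}$ at $h=h_j$, where their difference has exact order $(h-h_j)^{1/2}$.

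Let $\nu\in\mathcal N$, $\nu<\frac12$. Then $\Delta_k$ does not vanish on its cut, by (\ref{cut1}), nor at $h_{k+1}$, by (\ref{sign}). So it has no zeros in $\overline\HH$. By Lemmas \ref{rows}(i) and \ref{infinity}, the same holds for nearby $\nu$. Thus $\mathcal N\cap[0,\frac12)$ is open, and $\mathcal N=[0,\frac12]$. From now on $\nu=\frac12$.

\medskip
\noindent\emph{Step 2. The Chebyshev polynomial, any $w$.}
We use induction on $\deg w$ and, for a fixed degree, on $k$. Let $k\geq1$ and $w=(x-c)v$ as above. By the induction hypothesis, $\Delta_k^v$, $\Delta_{k+1}^v$, $\Delta_{k-1}^w$ and $\Delta_{k-1}^{(x-c_{k+1})v}$ have no zeros in their domains.

The ratio $f=\Delta_k^w/\Delta_k^v$ is then holomorphic in $\D_k$. By (\ref{cut2}), it is continuous on $E_{k+1}\setminus\{h_{k+1}\}$ and its imaginary part does not vanish there. By (\ref{coef}) applied to $v$, it is bounded near $h_{k+1}$. It grows like $|h|^{k/n}$, and $k/n<1$. Lemma \ref{count} shows that $f$ has at most one zero, which would have to be real and simple.

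However, $f$ is positive near both ends of the half-line $\R\cap\D_k$: on $(-2,2)$ by (\ref{sign}), and near infinity by Lemma \ref{infinity}. So $f$ has no zeros.

\medskip
\noindent\emph{Step 3. Any $P$.}
The monic polynomials of degree $n$ with simple real critical points form a connected set. Consider those for which the first assertion holds for all admissible pairs. This subset contains $P_0$ and is closed, by Hurwitz's theorem.

It is also open. For a polynomial in it, all three assertions hold. By (\ref{log}), for all nearby polynomials $\Delta_k^w$ has no zeros in a fixed neighborhood of $h_{k+1}$. By Lemma \ref{infinity}, the same is true near infinity. On the remaining compact part of $\overline\HH$, nonvanishing persists by Lemma \ref{dets}(i). $\Box$

\section{The Chebyshev property}

We can now prove the main result. Only the largest critical point is required to be simple.

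\begin{theorem}\label{main}
Let $P$ be a real polynomial of degree $n\geq3$ with positive leading coefficient, all of whose critical points are real. Suppose that the largest one, $c_1$, is simple, and let $c_2$ be the next one. Let $\delta(h)$, $h\in\Sigma=(P(c_1),P(c_2))$, be the ovals around $(c_1,0)$. Then for every $d\geq0$ the space $\A_d$ has dimension
$$N=d+1-\Big[\frac{d+1}{n}\Big]$$
and is Chebyshev in $\D=\C\setminus[P(c_2),\infty)$, and hence in $\Sigma$. In particular, the $g$-dimensional space $\A_{g-1}$ of integrals of the first kind is Chebyshev.
\end{theorem}
{\bf Proof.}
After rescaling $x$, the polynomial $P$ is monic. Assume first that all critical points are simple, and take $\nu=\frac12$. Let $\deg G\leq d$ and $I=2a_1(G)\not\equiv0$. Put
$$R_k=\frac{D_k(1,x,\dots,x^{k-2},G)}{\Delta_k},\qquad 1\leq k\leq n-1,$$
so that $R_1=I/I_0$. By Proposition \ref{nozero}, $R_k$ is holomorphic in $\D_k$, continuous up to the cut, and bounded near its end. By Lemmas \ref{rows}(iii) and \ref{infinity}, $R_k=O(|h|^{(d-k+1)/n})$. For $k\leq n-2$, identity (\ref{key}) gives
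\begin{equation}\label{chain}
\im R_k=\frac{\sigma_k\Delta_{k-1}\Delta_{k+1}}{2|\Delta_k|^2}\,R_{k+1}\qquad\mbox{on }E_{k+1}.
\end{equation}
The factor in front of $R_{k+1}$ has constant sign, again by Proposition \ref{nozero}.

Let $K$ be the largest index such that none of $R_1,\dots,R_K$ vanishes identically. Then $K\leq d+1$. For $k\leq K$, let $Z_k$ be the number of zeros of $R_k$ in $\D_k$. The function $R_K$ is entire: either $K=n-1$, or $R_K$ is real on its cut by (\ref{chain}). So it is a polynomial, and $Z_K\leq[(d-K+1)/n]$.

For $k<K$, the function $\im R_k$ changes sign at most $Z_{k+1}$ times, because $E_{k+1}\subset\D_{k+1}$. By Lemma \ref{count},
$$Z_k\leq Z_{k+1}+1+\Big[\frac{d-k+1}{n}\Big].$$
The number $1+[(d-k+1)/n]$ counts the integers $m\in[1,d+1]$ with $m\equiv k\pmod n$. There are exactly $N$ integers in $[1,d+1]$ not divisible by $n$. Adding the inequalities, we obtain $Z_1\leq N-1$. Thus $I$ has at most $N-1$ zeros in $\D=\D_1$.

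Now allow multiple critical points other than $c_1$. The roots $e_1,e_2$ and the form $a_1$ are defined as before, with the same asymptotics. Split the multiple critical points into simple real ones. The functions $\Phi_1(t)/(t-h_1)^{1/2}$ of the perturbed polynomials are holomorphic and uniformly bounded on each compact subset of $\D$, and they converge near $h_1$. By Vitali's theorem and (\ref{a}), the perturbed integrals converge to $I$ locally uniformly in $\D$. The bound $N-1$ passes to the limit by Hurwitz's theorem.

The bound implies $\dim\A_d\leq N$. On the other hand, by Lemma \ref{rows}(iii) the integrals $I_{m-1}$ with $n\nmid m$ have different orders of growth at infinity. Hence $\dim\A_d=N$. $\Box$

\begin{corollary}
Let $P$ and $\delta(h)$ be as in Theorem \ref{main}.

{\rm(i)} A nonzero integral $\int_{\delta(h)}G(x)\,y\,dx$ with $\deg G\leq d$ has at most $d-[(d+1)/n]$ zeros in $\Sigma$. For every $P$ and $d$ this bound is attained, with simple zeros at arbitrarily prescribed points.

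{\rm(ii)} If $\omega$ is a polynomial one-form of degree $m\geq1$, then $\int_{\delta(h)}\omega$ either vanishes identically or has at most $[\frac12(n-1)(m-1)]$ zeros in $\Sigma$.
\end{corollary}
{\bf Proof.}
The integral in (i) vanishes at the center and its derivative is $\frac12I$. Rolle's theorem gives the bound. These integrals form a space of dimension $N$, so any $N-1$ zeros can be prescribed, and they are then simple.

In (ii), the integral is a combination of the integrals of $x^iy^{2j+1}dx$ with $i+2j\leq m-1$. The identity
$$2(i+1)\oint x^iy^{2j+1}dx=(2j+1)\oint x^{i+1}P'(x)\,y^{2j-1}dx$$
reduces each of them to case (i) with $\deg G=i+nj$. Write $m-1=2J+\epsilon$, $\epsilon\in\{0,1\}$. Then (i) applies with $d=nJ+\epsilon$ and gives at most $(n-1)J+\epsilon$ zeros. $\Box$

\section{The non-exceptional center in genus two}

Let $n=5$, let $P$ be as in Section \ref{roots}, and let $\nu=\frac12$. Besides $c_1$ there is one more center, $c_3$. Its ovals exist for $h\in\Sigma=(h_3,h_s)$, where $h_s=\min(h_2,h_4)$. Conjecture 1 of \cite{GI} asserts that, for distinct real critical values, a nonzero element of $\A_1$ has at most two zeros in $\D=\C\setminus[h_s,\infty)$. For $c_1$ this is contained in their theorem. The next result proves it for $c_3$, together with the part of their Conjecture 2 which concerns this center.

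\begin{theorem}\label{inner}
For the ovals around $c_3$, a nonzero integral $\alpha_0I_0+\alpha_1I_1$ has at most two zeros in $\D$, and at most one if $h_2\leq h_4$. The space $\A_1$ fails to be Chebyshev in $\Sigma$ if and only if $h_4<h_2$ and $P'''(c_3)<0$.
\end{theorem}

For $h\in E_2\cap E_4$ the root $e_1$ is real, $e_3\in L_2$ and $e_5\in L_4$. We need an elementary fact about the angle
$$\Theta(h)=\arg(e_5-e_1)-\arg(e_3-e_1),$$
where both arguments are taken in $(0,\pi]$.

\begin{lemma}\label{angle}
$\Theta$ has at most one zero in $h>\max(h_2,h_4)$, and none if $h_2<h_4$.
\end{lemma}
{\bf Proof.}
If $h_2<h_4$, then $e_5(h_4)=c_4$ and $\Theta(h_4)>0$. So it suffices to prove that $\Theta'>0$ at each zero of $\Theta$. At such a zero, after a translation and a scaling, $e_1=0$, $e_3=pe^{i\theta}$ and $e_5=qe^{i\theta}$, where $p,q>0$, $pq=1$ and $0<\theta<\pi$.

The ray $\arg x=\theta$ meets $L_1,\dots,L_4$ on its way to $e_5$. If $p>q$, it would then meet $L_3$ and $L_2$ again. This is impossible, since $\im P$ is a nonzero polynomial of degree at most five along the ray. Hence $p<q$.

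Put $u=p^2+q^2>2$, $K=\cos^2\theta$ and $t=\cos2\theta$. Then
$$P-h=x^5-2(p+q)\cos\theta\,(x^4+x^2)+(u+4K)x^3+x.$$
The critical points are all negative. By the Cauchy--Schwarz inequality, their power sums satisfy $s_1s_3-s_2^2\geq0$. Newton's identities give
$$\tfrac{125}{12}(s_1s_3-s_2^2)=(16K-15)u^2+16K(4K-3)u+80K-112K^2.$$
If $K\leq\frac34$, the right side is at most $-112K^2+144K-60<0$. Therefore $K>\frac34$, that is, $\frac12<t<1$.

We have $e_j'=1/P'(e_j)$, $P'(0)=1$ and
$$e_3P'(e_3)=2i\sin\theta\;p^3(p-q)\,e^{3i\theta}\big(pe^{i\theta}-qe^{-i\theta}\big).$$
Consequently
$$\frac{d}{dh}\arg(e_3-e_1)=q\sin\theta-\frac{q^2\cos4\theta-q^4\cos2\theta}{2\sin\theta\,(p-q)(u-2t)}.$$
The formula for $e_5$ is obtained by exchanging $p$ and $q$. Subtracting, we find
$$2\sin\theta\,(p-q)(u-2t)\,\Theta'=4(u-1)t^2-2(u^2-3)t+u^2-3u.$$
The right side is convex in $t$. It equals $2-2u<0$ at $t=\frac12$ and $-(u-2)(u+1)<0$ at $t=1$, so it is negative. Since $p<q$, we get $\Theta'>0$. $\Box$

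\medskip
\noindent{\bf Proof of Theorem \ref{inner}.}
We may assume $h_2\neq h_4$, the case of equality being a limit of the case $h_2<h_4$. By (\ref{ima}),
$$\im a_3=\tfrac12\big(a_2\mathbf 1_{E_2}+a_4\mathbf 1_{E_4}\big).$$
On a horizontal line in $\HH$ the polynomial $\im P$ has degree four, so the line meets each $L_j$ exactly once (cf.\ \cite[Proposition 4]{GI}). Hence for $l=2,4$ the function $\im e_{l+1}$ increases on $E_l$, and there
$$a_l(1;h)=2\int_{h_l}^h(h-t)^{-1/2}\,d\im e_{l+1}(t)>0.$$
Thus $I_0=2a_3(1)$ has positive imaginary part on the cut. It tends to zero at infinity, so it is the Cauchy transform of a positive density and has no zeros in $\D$.

As in Lemma \ref{dets}, near $h_l$ with $l=2,4$ we have
\begin{equation}\label{log3}
a_3=-\tfrac1{2\pi}\log(h_l-h)\,a_l+\mbox{a holomorphic function}.
\end{equation}
So $F=I_1/I_0$ tends to $c_l$ at $h_l$. Also $F=O(|h|^{1/5})$. By Lemma \ref{count}, it is enough to show that
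$$M=\im\big[a_3(x)\,\overline{a_3(1)}\big]=\tfrac12\sum_{l=2,4,\ h\in E_l}(\re a_3\wedge a_l)(1,x)$$
changes sign at most once on $(h_s,\infty)$, and not at all if $h_2<h_4$.

On $E_4\setminus E_2$ we have $M=\frac12(a_3\wedge a_4)(1,x)$. Up to a constant factor this is $\Delta_2(-h)$ for the polynomial $-P(-x)$, so it does not vanish, by Proposition \ref{nozero}.

Now let $h>h_2$, $h\neq h_4$, and suppose that $M(h)=0$. The value $h$ is regular, since $h_1,h_3<h_2$. Let $C$ be the compact curve $y^2=h-P(x)$, and let $\delta^\pm\in H_1(C,\Z)$ be the continuations of the oval through the two half-planes. The cycle $\delta^+$ is the lift of a path from $e_4$ to $e_3$, and $\delta^-$ is the lift of the conjugate path. If $h<h_4$, the two paths meet only at a common endpoint. If $h>h_4$, they have distinct endpoints and cross once. So $m=\langle\delta^+,\delta^-\rangle$ equals $\pm1$ in the first case and $\pm2$ in the second. In both cases
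$$\iota(v)=v-\frac2m\big(\langle v,\delta^-\rangle\delta^+-\langle v,\delta^+\rangle\delta^-\big)$$
is a symplectic involution of $H_1(C,\Z)$. It acts as $-1$ on $\delta^\pm$ and as $+1$ on their orthogonal complement.

Since $M(h)=0$, the holomorphic differential $(x-F(h))\,dx/y$ has zero periods over $\delta^\pm$. The real plane spanned by $\delta^\pm$ is therefore a complex line in the tangent space of the Jacobian, and so is its orthogonal complement. Hence $\iota$ is an automorphism of the polarized Jacobian. By Torelli's theorem \cite[Theorem 12.1]{Mi}, every such automorphism is induced, up to sign, by an automorphism of $C$. The latter descends to a M\"obius map $\tau$ permuting the six branch points, and $\tau\neq\mathrm{id}$ because $\iota\neq\pm1$. The nonzero elements of $H_1(C,\Z/2)$ correspond to the pairs of branch points, so the permutation is determined by $\iota$ modulo $2$.

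If $m=\pm1$, then $\iota\equiv1$ and $\tau$ fixes all six points, which is a contradiction. (This case is the one treated in \cite{GI}.) If $m=\pm2$, then $\iota(v)\equiv v+\langle v,\delta^-\rangle\delta^++\langle v,\delta^+\rangle\delta^-$. This is the product of the transvections in $\delta^+$, $\delta^-$ and $\delta^++\delta^-$, that is, the permutation
$$(e_3\ e_4)\,(\bar e_3\ \bar e_4)\,(e_1\ \infty).$$
So $(\tau(x)-e_1)(x-e_1)$ is a constant, equal both to $(e_3-e_1)(e_4-e_1)$ and to its conjugate. As $e_4=\bar e_5$, this means that $\Theta(h)=0$. By Lemma \ref{angle}, there is at most one such $h$, and none if $h_2<h_4$.

It remains to pass the point $h_l=\max(h_2,h_4)$. Let $\{l,l'\}=\{2,4\}$. By (\ref{log3}), on both sides of $h_l$
$$M=-\tfrac1{4\pi}\log|h-h_l|\,(a_l\wedge a_{l'})(1,x)+O(1).$$
At $h_l$ the coefficient is a nonzero multiple of $a_{l'}(x-c_l;h_l)$. Up to a constant factor, this is a period of $(x-c_l)\,dx/y$, which is a nonzero holomorphic differential on the elliptic normalization of $y^2=h_l-P(x)$. The cycle is the lift of an arc joining two distinct branch points, so the period is nonzero. Thus $M$ keeps its sign at $h_l$, and the bounds in $\D$ are proved.

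Finally, let $h_4<h_2$. By Lemma \ref{rows}(iii), as $h\to-\infty$ the ratio $F$ is asymptotic to a positive multiple of $\cos(3\pi/5)|h|^{1/5}$, so $F\to-\infty$. Also $F>c_4$ on $\Sigma$, and $F\to c_4$ at $h_4$. Hence $F$ has a maximum in $(-\infty,h_4)$. It has no other critical point there, because it takes no real value more than twice. So $\A_1$ fails to be Chebyshev in $\Sigma$ exactly when $F'(h_3)>0$. By the expansion at a center \cite[proof of Proposition 1]{GI}, $F'(h_3)$ is a negative constant times $P'''(c_3)$. $\Box$

\section{Concluding remarks}

One would like Theorem \ref{main} to hold for every exceptional family, at least for the integrals of the first kind, as it does when $n=5$. The theorem itself leads to a counterexample.

\begin{proposition}\label{nonreal}
For every $g\geq5$ there is a real polynomial of degree $2g+1$, with distinct critical values and an exceptional family of ovals, for which some integral of the first kind has $g$ simple zeros in $\Sigma$.
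\end{proposition}
{\bf Proof.}
Take a monic $P_0$ of degree $g$ with simple real critical points. By Theorem \ref{main}, its spaces $\A_{g+1}$ and $\A_g$ are Chebyshev, of dimensions $g+1$ and $g$. So there is a polynomial $G$ of degree exactly $g+1$ whose integral has $g$ simple zeros in $\Sigma$. Since $\oint P_0'\,dx/y=0$, we may take
$$G=(x^2+bx)P_0'+G_0,\qquad \deg G_0\leq g-2.$$
Define $P_1$ by $P_1'=\big(1+\varepsilon^2(x^2+bx)\big)P_0'$ and $P_1(0)=P_0(0)$. For small $\varepsilon>0$ the $g$ zeros persist. On the ovals of $P_1$ we have $\oint P_1'\,dx/y=0$, so $G$ can be replaced by $G_0-\varepsilon^{-2}P_0'$, which has degree $g-1$. Now multiply the derivative successively by $g-1$ factors $1+\varepsilon_ix$, each $\varepsilon_i>0$ being sufficiently small. We reach a polynomial of degree $2g+1$ with an integral of the first kind having $g$ simple zeros.

We must check that the family is exceptional. For a polynomial $P$ of degree $m$, call a simple curve in $\HH$ a \emph{barrier} if it has the following properties. It leaves the real axis vertically at a point $x_0<c_2$ with $P'(x_0)>0$, and ends as a ray $\arg x=\theta$ with $2\pi<m\theta<3\pi$. Along it $\im P>0$, and all critical points in $\overline\HH$ other than $c_1,c_2$ lie to its left. The polynomial $P_0$ has a barrier inside $V_3$. The angle $\theta$ can be changed within the given range by following a large circle.

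Each step above replaces $P$ by $P+\varepsilon^lQ$, where $l\in\{1,2\}$ and $Q$ has degree $m+l$, has positive leading coefficient, and does not depend on $\varepsilon$. Since $m\geq5$, we can choose $\theta$ with $2\pi/m<\theta<3\pi/(m+l)$, and then $\theta<\pi/2$. On the far part of the ray, both $P$ and $Q$ have positive imaginary part. On the remaining compact part of the barrier, positivity persists for small $\varepsilon$. The new critical points have large modulus and arguments close to $\pm\pi/2$ or equal to $\pi$, so they lie to the left. Thus the final polynomial has a barrier. A small perturbation makes its critical values distinct and keeps the barrier and the zeros.

The arcs $L_1$ and $L_2$ cannot cross the barrier, so they meet no other critical point and go to infinity in the directions $\pi/n$ and $2\pi/n$. The roots $e_1,e_2$ are therefore defined as in Section \ref{roots}, and their only singularities in $\overline\HH$ are $h_1$ and $h_2$. By (\ref{a}), the Abelian integrals continue analytically to $\C\setminus[h_2,\infty)$ and across both sides of $(h_2,\infty)$. So the family is exceptional. $\Box$

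\medskip
Several questions are not answered here. We do not know whether every exceptional family with nonreal critical points is Chebyshev when $g=3$ or $g=4$. Theorem \ref{main} gives no bound for the interior centers when $n>5$. In genus two, Proposition \ref{four} gives only lower bounds for the ovals around an eight loop and for the non-exceptional quintics with nonreal critical points. We expect three and four to be the exact bounds in these two cases, but we have no proof.

\begin{thebibliography}{99}

\bibitem{Ar} V.I. Arnold, Ten problems, in: {\it Theory of singularities and its applications}, Adv. Soviet Math. {\bf 1}, Amer. Math. Soc., Providence, 1990, 1--8.

\bibitem{BNY} G. Binyamini, D. Novikov, S. Yakovenko, On the number of zeros of Abelian integrals, {\it Invent. Math.} {\bf 181} (2010), 227--289.

\bibitem{DDT} P. Dorey, C. Dunning, R. Tateo, Differential equations for general $SU(n)$ Bethe ansatz systems, {\it J. Phys. A} {\bf 33} (2000), 8427--8441.

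\bibitem{GI} L. Gavrilov, I.D. Iliev, Complete hyperelliptic integrals of the first kind and their non-oscillation, {\it Trans. Amer. Math. Soc.} {\bf 356} (2004), 1185--1207. We follow the numbering of arXiv:math/0211386.

\bibitem{GI16} L. Gavrilov, I.D. Iliev, Cubic perturbations of elliptic Hamiltonian vector fields of degree three, {\it J. Differential Equations} {\bf 260} (2016), 3963--3990; arXiv:1406.0208.

\bibitem{GMV} M. Grau, F. Ma\~nosas, J. Villadelprat, A Chebyshev criterion for Abelian integrals, {\it Trans. Amer. Math. Soc.} {\bf 363} (2011), 109--129.

\bibitem{LX} C. Liu, D. Xiao, The monotonicity of the ratio of two Abelian integrals, {\it Trans. Amer. Math. Soc.} {\bf 365} (2013), 5525--5544.

\bibitem{Mi} J.S. Milne, Jacobian varieties, in: {\it Arithmetic Geometry}, Springer, New York, 1986, 167--212.

\bibitem{Ni} E.M. Nikishin, On simultaneous Pad\'e approximants, {\it Math. USSR Sbornik} {\bf 41} (1982), 409--425.

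\bibitem{NY} D. Novikov, S. Yakovenko, Tangential Hilbert problem for perturbations of hyperelliptic Hamiltonian systems, {\it Electron. Res. Announc. Amer. Math. Soc.} {\bf 5} (1999), 55--65.

\bibitem{Pe} G.S. Petrov, The Chebyshev property of elliptic integrals, {\it Funct. Anal. Appl.} {\bf 22} (1988), 72--73.

\bibitem{WWX} N. Wang, J. Wang, D. Xiao, The exact bounds on the number of zeros of complete hyperelliptic integrals of the first kind, {\it J. Differential Equations} {\bf 254} (2013), 323--341.

\bibitem{Ya} J. Yang, Complete hyper-elliptic integrals of the first kind and the Chebyshev property, {\it J. Nonlinear Model. Anal.} {\bf 2} (2020), 431--446.

\end{thebibliography}
\end{document}
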